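\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\maD}{\mathcal{D}}
\newcommand{\maE}{\mathcal{E}}
\newcommand{\maG}{\mathcal{G}}
\newcommand{\maH}{\mathcal{H}}
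\newcommand{\maV}{\mathcal{V}}
\newcommand{\pa}{\partial}

\title[An index formula on asymptotically Hadamard manifolds]{An index formula for Fredholm operators on asymptotically Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an index formula of Atiyah--Singer type, with no eta invariant, for all Fredholm elliptic operators on a Lie manifold whose groupoid is Hausdorff and amenable and whose model spaces at infinity are simply connected and non-positively curved. The asymptotically Euclidean, real hyperbolic, complex hyperbolic and $N$-body structures are examples. The formula holds more generally on asymptotically Hadamard manifolds with a Lipschitz coarse embedding in Hilbert space, and it applies to Fredholm Dirac operators with arbitrary potentials, bounded or not. The symbol class is given by an explicit family of operators on balls of bounded radius. We also construct a Dirac operator with bounded potential, on an asymptotically Hadamard Lie manifold, for which the formula fails. The embedding hypothesis therefore cannot be dropped.
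\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The index of an elliptic operator on a non-compact manifold depends on its principal symbol and on its behavior at infinity. On a Lie manifold \cite{ALN} this behavior is recorded by the indicial operators, and a central problem of the subject is to compute the index from these data \cite{Nistor}. In general the answer involves non-local quantities such as the eta invariant. Carvalho and Nistor \cite{CN} found two situations in which ordinary Chern characters suffice. In the first, a Dirac operator is coupled with a suitable unbounded potential. In the second, the operator is arbitrary but the Lie manifold is asymptotically commutative, so that the Fourier transform turns the indicial operators into functions.

We show here that a classical formula requires neither an unbounded potential nor commutativity. It holds for \emph{every} Fredholm elliptic operator when the geometry at infinity is modeled on Cartan--Hadamard manifolds and an amenability condition is satisfied. The indicial operators need not have any symmetry.

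Let $M_0$ be a complete Riemannian manifold of dimension $n$. We call it \emph{asymptotically Hadamard} if, as $x\to\infty$, the injectivity radius tends to infinity and the positive part of the sectional curvature tends to zero. Let $T$ be a Fredholm operator of order zero and let $F=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. For $(x,\xi)\in TM_0$ and $y$ in the ball $B(x,R(x))$, set
\begin{equation*}
 a(y)=-\frac{\exp_x^{-1}(y)}{R(x)}+i\xi\ \in T_xM_0\otimes\CC,
 \qquad \rho=\max(1-|a|,0).
\end{equation*}
The radius $R(x)$ is less than the injectivity radius and is a large constant near infinity. With $\cl$ denoting Clifford multiplication, consider
\begin{equation}\label{eq.intro}
 L_{x,\xi}=\cl(a)+\rho F\rho
\end{equation}
on the $L^2$-sections over $\{\rho>0\}$. These operators are Fredholm, and they are invertible for $(x,\xi)$ outside a compact set. They thus define a class $\sigma(T)$ in the compactly supported group $K^0(TM_0)$. Our main result, Theorem \ref{thm.main}, states that
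\begin{equation}\label{eq.formula}
 \ind(T)=(-1)^n\ch(\sigma(T))\,\pi^*\Td(T_\CC M_0)\,[TM_0]
\end{equation}
whenever $M_0$ has a Lipschitz coarse embedding in Hilbert space. Theorem \ref{thm.lie} is the version for Lie manifolds. There the family \eqref{eq.intro} extends to the boundary, where it involves only the indicial operators on balls of a fixed radius.

The formula applies, for instance, to symmetric spaces of non-compact type of any rank, and to Fredholm Toeplitz operators with arbitrary bounded symbols on bounded symmetric domains (Corollary \ref{cor.toeplitz}). The absence of eta invariants has a concrete consequence: twisting a perturbed Dirac operator by a flat bundle multiplies its index by the rank (Theorem \ref{thm.flat}). In Theorem \ref{thm.example} we give an asymptotically Hadamard Lie manifold on which both this consequence and \eqref{eq.formula} fail. Non-local contributions can therefore occur even when large balls near infinity are contractible.

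This does not settle the index problem on all Lie manifolds. Without the curvature hypothesis we still compute the index from a family of operators on sets of bounded diameter (Theorem \ref{thm.local}), but that family depends on auxiliary choices.

Topological formulas are known for several particular structures, among them the fibered cusp calculus \cite{MR}, the zero calculus \cite{AM} and cylindrical ends \cite{CLM}. For general Lie manifolds there are a reduction to Dirac operators \cite{BL} and a formula with a non-local renormalized term \cite{BS}. Indices of band-dominated operators were computed from limit operators on $\ZZ$ in \cite{RRR}, and for slowly oscillating coefficients in \cite{Willett}. Pairings of Dirac operators with slowly varying data are treated in \cite{BuL, Wulff}. The Baum--Connes theorems of Tu \cite{Tu} and Yu \cite{Yu} lead one to expect some topological expression for the index under our hypotheses. The contribution of this paper is an explicit expression, valid for all Fredholm operators, with a direct proof that uses neither theorem.

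Several of the ideas are borrowed. The map $a$ is a large-scale version of Kasparov's local Bott element \cite{Kasparov}. The operators \eqref{eq.intro} are related to the spectral localizer of Loring and Schulz-Baldes \cite{LS}. Combining a coarse embedding with Bott periodicity is Yu's idea \cite{Yu}. Our example adapts the Kazhdan projections of \cite{HLS, DN} on Roe's warped cones \cite{Roe}.

The paper is arranged so that each section reduces to the one before it. Section \ref{sec3} derives the results on Lie manifolds and Dirac operators from theorems about complete manifolds. These are proved in Section \ref{sec2} by joining \eqref{eq.intro} to a second family, built from a slowly varying map $u:M_0\to\CC^N$ with bounded fibers, and then deforming the result in two ways. Shrinking $u$ to zero leaves $\sigma(T)$ times the Bott class. Moving $y$ to a barycenter of the approximate fiber of $u$ leaves a Thom class times the second family. Section \ref{sec1} contains the estimate that justifies these deformations, and shows that the second family computes $\ind(T)$.

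Throughout, $M_0$ is connected, complete and non-compact, of any dimension $n$. All $K$-groups have compact supports, and $\pi:TM_0\to M_0$ is the projection.

\section{Localizing families}\label{sec1}

In this section we attach $K$-theory classes to a Fredholm operator and a family of slowly varying maps. It is important that no constant depends on the dimension of the target of these maps.

\subsection{Admissible operators}
Let $E=E^+\oplus E^-$ be a graded Hermitian bundle on $M_0$ and let $H=L^2(M_0;E)$. We also write $F$ for $F\otimes1$ on $H\otimes\CC^k$.

\begin{defn}\label{def.adm}
A bounded, odd, self-adjoint operator $F$ on $H$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item $F$ is Fredholm;
\item $[F,f]$ is compact for all $f\in C_0(M_0)$;
\item for every $\delta>0$ there is $\epsilon>0$ such that $\|[F,f]\|\le\delta$ for all $k$ and all $f:M_0\to M_k(\CC)$ with $\|f\|_\infty\le1$ and $\Lip(f)\le\epsilon$.
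\end{enumerate}
We denote by $\ind(F)$ the index of $F^+:H^+\to H^-$.
\end{defn}

By a \emph{perturbed Dirac operator} we mean $D+V$, where $D$ is a generalized Dirac operator on $E$ and the potential $V$ is any smooth, odd, self-adjoint endomorphism. No growth or commutation condition is imposed on $V$. Such an operator is essentially self-adjoint and has unit propagation speed \cite[Chapter 10]{HR}.

A \emph{normalizing function} will be an odd, strictly increasing function $\chi$ with limits $\pm1$ and with $\widehat{\chi'}\in C_c^\infty(\RR)$. After rescaling $\chi$, the support of $\widehat{\chi'}$ lies in any prescribed interval $[-r,r]$. Then $\chi(D+V)s$ is supported in the $r$-neighborhood of the support of $s$, and depends only on $D+V$ there.

\begin{lem}\label{lem.adm}
Conditions (ii) and (iii) hold in each of the following cases.
\begin{enumerate}[(a)]
\item The Ricci curvature is bounded below, and $F$ is a norm limit of bounded operators of finite propagation that satisfy (ii).
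\item $F=\chi(D+V)$ for a normalizing function $\chi$.
\end{enumerate}
In case (b), $F$ is Fredholm if and only if $D+V$ is, and their indices agree.
\end{lem}

\begin{proof}
(a) Both conditions pass to norm limits, so let $F$ have propagation $r$. By volume comparison, $M_0$ has a Borel partition into sets of diameter at most $1$, each within distance $r$ of at most $\nu$ of the sets. Freeze $f$ on each set to get $f'$, so that $\|f-f'\|\le\epsilon$. The block matrix of $[F,f']$ has at most $\nu$ non-zero entries in each row and column, each of norm at most $(r+2)\epsilon\|F\|$. Hence $\|[F,f]\|\le(2+\nu(r+2))\epsilon\|F\|$.

(b) Condition (ii) is proved in \cite[Section 10.6]{HR}. Since $\|[D+V,f]\|\le n\Lip(f)$, Duhamel's formula gives $\|[e^{is(D+V)},f]\|\le n|s|\Lip(f)$. Integrating against $\widehat\chi$, we obtain
\begin{equation}\label{eq.comm}
 \|[\chi(D+V),f]\|\le n\,\|\widehat{\chi'}\|_{L^1}\Lip(f).
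\end{equation}
The last assertion follows from the spectral theorem.
\end{proof}

Fix an admissible $F$. By (i), there are $c\in(0,1]$ and a compact set $K\subset M_0$ such that $F^2\ge c^2$ modulo compact operators and
\begin{equation*}
 \|Fs\|\ge c\|s\|\qquad\text{whenever $s$ vanishes on $K$.}
\end{equation*}
Put $\delta=c^2/256$. A \emph{tolerance} of $F$ is a number $\epsilon>0$ such that $\|[F,f]\|\le\delta$ for all matrix functions $f$ with $\|f\|_\infty\le2$ and $\Lip(f)\le5\epsilon$. Tolerances exist by (iii). We keep $c$, $K$, $\delta$ and $\epsilon$ fixed.

\subsection{The index of a family}
Let $Z$ be a manifold, possibly with boundary, and let $W\to Z$ be a Hermitian vector bundle. For $w\in W_z$, let $\cl(w)$ be exterior multiplication by $w$ on $\Lambda^*W_z$ plus its adjoint. Thus $\cl(w)^2=|w|^2$.

\begin{defn}\label{def.fam}
A \emph{localizing family} over $Z$ consists of a continuous function $\rho:Z\times M_0\to[0,1]$ and a continuous map $(z,y)\mapsto a_z(y)\in W_z$, defined on $O=\{\rho>0\}$, such that:
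\begin{enumerate}[(i)]
\item $1-\rho\le|a|\le2$;
\item for each compact $C\subset Z$ there is a compact $K_C\subset M_0$ such that $\rho_z$ and $a_z$ are locally $\epsilon$-Lipschitz on $O_z\smallsetminus K_C$ for all $z\in C$.
\end{enumerate}
The family is \emph{tame} at $z$ if $O_z\cap K=\emptyset$ and $\rho_z$, $a_z$ are locally $\epsilon$-Lipschitz on all of $O_z$. This includes the case $O_z=\emptyset$.
\end{defn}

When only $a$ is specified, we take $\rho=\max(1-|a|,0)$. The \emph{join} $a_1\#a_2$ of two such families is given by $a=a_1\oplus a_2$ and $\rho=\min(\rho_1,\rho_2)$. Its data are locally $\epsilon$-Lipschitz wherever $a_1$ and $a_2$ are locally $\epsilon/2$-Lipschitz.

Let $\maH$ be the Hilbert $C_0(Z)$-module of continuous sections of $H\widehat\otimes\Lambda^*W$ that vanish at infinity, and let $\maE$ be the closure of $\rho\maH$. The fiber of $\maE$ at $z$ is $L^2(O_z;E)\widehat\otimes\Lambda^*W_z$. On $\maE$ we have the odd self-adjoint operator
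\begin{equation*}
 L=\cl(a)+\rho F\rho:=1\widehat\otimes\cl(a)+\rho F\rho\,\widehat\otimes1 .
\end{equation*}

\begin{lem}\label{lem.est}
If the family is tame at $z$, then $L_z^2\ge c^2/64$. Over any compact subset of $Z$, we have $L^2\ge c^2/64$ modulo compact operators of the module $\maE$.
\end{lem}

\begin{proof}
We have $L^2=|a|^2+B\ge(1-\rho)^2+B$ where, with graded commutators,
\begin{equation*}
 B=(\rho F\rho)^2+[\rho\,\cl(a),F]\rho+[\rho,F]\rho\,\cl(a).
\end{equation*}
The operator $B$ is defined on all of $\maH$. Suppose that, in some representation,
\begin{equation}\label{eq.three}
 \|[\rho,F]\|\le\delta,\qquad \|[\rho\,\cl(a),F]\|\le\delta,\qquad
 \rho^2F^2\rho^2\ge c^2\rho^4 .
\end{equation}
From $\rho F\rho=F\rho^2+[\rho,F]\rho$ we get $(\rho F\rho)^2\ge\frac12c^2\rho^4-\delta^2$. Therefore
\begin{equation}\label{eq.lower}
 (1-\rho)^2+B\ \ge\ (1-\rho)^2+\tfrac12c^2\rho^4-4\delta
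 \ \ge\ \frac{c^2}{32}-4\delta=\frac{c^2}{64}.
\end{equation}

A continuous function on $M_0$ that is locally $\lambda$-Lipschitz on an open set and vanishes off that set is $\lambda$-Lipschitz, as one sees by restricting it to geodesics. At a tame point, $\rho_z$ and $\rho_z\cl(a_z)$ are thus $3\epsilon$-Lipschitz and vanish on $K$. This gives \eqref{eq.three} in the fiber at $z$ and proves the first assertion.

Over a compact set $C$, let $\theta=\min(1,\epsilon\dist(\cdot,K_C))$, and let $f$ be either $\rho$ or $\rho\,\cl(a)$. Then $\theta f_z$ is $5\epsilon$-Lipschitz. The function $(1-\theta)f$ is continuous and compactly supported on $C\times M_0$, so its commutator with $F$ is compact. Hence \eqref{eq.three} and \eqref{eq.lower} hold modulo compact operators of $\maH$.

It remains to pass from $\maH$ to $\maE$. Write $(1-\rho)^2+B=1+B_1$. Then $B_1=\rho^{1/2}B_2\rho^{1/2}$ with $B_2$ adjointable. The negative part $k$ of $1+B_1-c^2/64$ is compact on $\maH$, and it is a function of $B_1$ vanishing at $0$. So $k=\lim_j\rho^{1/j}k\rho^{1/j}$ is compact on $\maE$, and $L^2+k\ge c^2/64$.
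\end{proof}

Call the family \emph{elliptic} if $L_z^2$ has a positive lower bound for $z$ outside a compact subset of $Z$. This is so if the family is tame outside a compact set. By Lemma \ref{lem.est}, $L^+$ is then a Fredholm operator of Hilbert modules. We denote its index by
\begin{equation*}
 \Ind(a)\in K^0(Z).
\end{equation*}
We shall use two standard properties of this index. It is invariant under homotopy, meaning an elliptic family over $Z\times[0,1]$. Also, if the compact set above lies in an open set $U\subset Z$, then $\Ind(a)$ is the image of $\Ind(a|_U)$ under $K^0(U)\to K^0(Z)$.

\begin{rmk}
The class $\Ind(a)$ has the usual finite dimensional representative. Choose compactly supported sections $s_1,\dots,s_k$ of $\maE^-$ that span the cokernel of every $L_z^+$. The kernels of $(L_z^+,s):\maE_z^+\oplus\CC^k\to\maE_z^-$ form a vector bundle. Its projection to $\CC^k$ is an isomorphism wherever $L_z$ is invertible, and this bundle map represents $\Ind(a)$.
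\end{rmk}

\subsection{Products and Bott periodicity}
For a section $w$ of a Hermitian bundle $W'$, let $[w]$ denote the complex $(\Lambda^*W',\cl(w))$. The identity map of $\CC^N$ gives the Bott generator $\beta\in K^0(\CC^N)$.

\begin{lem}\label{lem.prod}
Let $a$ be a family over $Z$ that is tame outside a compact set, and let $p:Z'\to Z$ be continuous. Let $w$ be a continuous section of a Hermitian bundle on $Z'$, with $|w|<1$ and with $p$ proper on $\{|w|\le1/2\}$. Regard $w$ as a family independent of $y$. Then $p^*a\#w$ is elliptic and
\begin{equation*}
 \Ind(p^*a\#w)=p^*\Ind(a)\cdot[w].
\end{equation*}
\end{lem}

\begin{proof}
Replace $\min(\rho,1-|w|)$ with $\min(\rho,1-|w|+s)$, for $0\le s\le1$. The term $\cl(w)$ anticommutes with the rest of the operator, so $L^2\ge|w|^2$ for every $s$. The new family is also tame over each point at which $a$ is tame. It is therefore an elliptic homotopy. For $s=1$ its operator is $p^*L\,\widehat\otimes1+1\widehat\otimes\cl(w)$, which represents the product.
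\end{proof}

\begin{prop}\label{prop.bott}
Let $u:M_0\to\CC^N$ be continuous, and locally $\epsilon$-Lipschitz outside a compact set. Then the family $a_v(y)=v-u(y)$ over $\CC^N$ is elliptic and
\begin{equation*}
 \Ind(v-u)=\ind(F)\,\beta .
\end{equation*}
\end{prop}

\begin{proof}
Let $K'\supset K$ be a compact set outside which $u$ is locally $\epsilon$-Lipschitz. The family $v-tu$, $0\le t\le1$, is tame when $|v|\ge1+\max_{K'}|u|$. So we may assume $u=0$. Then $L_v=\cl(v)+(1-|v|)^2F$ for $|v|<1$, and $L_v^2=|v|^2+(1-|v|)^4F^2$. On $(\ker F)^\perp\widehat\otimes\Lambda^*\CC^N$ this operator is uniformly invertible. On $\ker F\,\widehat\otimes\Lambda^*\CC^N$ it is $\cl(v)$, whose class is $\ind(F)\beta$.
\end{proof}

\section{Index formula on asymptotically Hadamard manifolds}\label{sec2}

We first use an embedding in Hilbert space to make the family of Proposition \ref{prop.bott} local. We then compare it with the family defined by the exponential map.

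\subsection{Embeddings in Hilbert space}

\begin{defn}\label{def.emb}
We call $M_0$ \emph{$\epsilon$-embeddable} if there are an $\epsilon/4$-Lipschitz map $u_\infty$ from $M_0$ to a Hilbert space and a number $R_0$ such that
\begin{equation*}
 |u_\infty(y)-u_\infty(y')|>5\qquad\text{whenever } d(y,y')\ge R_0 .
\end{equation*}
We call $M_0$ \emph{embeddable} if this holds for every $\epsilon>0$.
\end{defn}

A Lipschitz coarse embedding makes $M_0$ embeddable, by scaling. If the Ricci curvature is bounded below, any coarse embedding can be made Lipschitz with a partition of unity. In that case property A implies that $M_0$ is embeddable \cite{Yu}.

\begin{thm}\label{thm.local}
Let $F$ be admissible with tolerance $\epsilon$, and let $M_0$ be $\epsilon$-embeddable with constant $R_0$. Let $K_1\supset K$ be compact and let $\eta>0$. Then there are a compact set $K_2\supset K_1$ and a continuous map $u:M_0\to\CC^N$ such that, with
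\begin{gather*}
 U_0=\{v:\dist(v,u(K_2))\le1\},\qquad U=\{v:\dist(v,u(K_2))<2\},\\
 Y_v=\{y:|u(y)-v|\le2\},
\end{gather*}
the following hold.
\begin{enumerate}[(i)]
\item The map $u$ is locally $\epsilon/2$-Lipschitz outside $K_2$.
\item For $v\in U$ we have $\diam Y_v\le2R_0$, and $\diam Y_v\le2\eta$ if $Y_v$ meets $K_1$.
\item The family $v-u$ is tame outside $U_0$, and the image of $\Ind((v-u)|_U)$ in $K^0(\CC^N)$ is $\ind(F)\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Cover $K_1$ by finitely many balls of radius $\eta/3$. For each, take a smooth function equal to $6$ on the ball and supported in the concentric open ball of radius $2\eta/3$. These functions are the components of a map $u_2$ such that
\begin{equation*}
 |u_2(y)-u_2(y')|>5\qquad\text{if } y\in K_1,\ d(y,y')\ge\eta .
\end{equation*}
Let $K_2$ be the union of $K_1$ and the support of $u_2$.

The pairs $(y,y')$ with $y\in K_2$, $\dist(y',K_2)\le20/\epsilon$ and $d(y,y')\ge R_0$ form a compact set. Hence there is an orthogonal projection $\Pi$ of finite rank with $|\Pi u_\infty(y)-\Pi u_\infty(y')|>5$ on that set. The map
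\begin{equation*}
 u_1=\bigl(\Pi u_\infty,\ \tfrac\epsilon4\dist(\cdot,K_2)\bigr)
\end{equation*}
is $\epsilon/2$-Lipschitz, and $|u_1(y)-u_1(y')|>5$ if $y\in K_2$ and $d(y,y')\ge R_0$.

Let $u=(u_1,u_2)$. Then (i) is clear. For $v\in U$, the set $Y_v$ meets $K_2$ and $\diam u(Y_v)\le4$, which gives (ii). For $v\notin U_0$, the set $\{|v-u|<1\}$ misses $K_2$, so the family is tame at $v$. Proposition \ref{prop.bott} now gives (iii).
\end{proof}

\subsection{The symbol class}

\begin{defn}
The manifold $M_0$ is \emph{asymptotically Hadamard} if $\inj(x)\to\infty$ and $\limsup\kappa(x)\le0$ as $x\to\infty$, where $\kappa(x)$ is the largest sectional curvature at $x$.
\end{defn}

Assume this from now on, and write $\log_x=\exp_x^{-1}$. Call the ball $B(x,r)$ \emph{regular} if $r<\inj(x)$ and if, on this ball, $\|d\log_x\|\le2$ and $d(x,\cdot)^2$ has positive definite Hessian. Sufficiently small balls with centers in a given compact set are regular. By the Rauch and Hessian comparison theorems, for each $r$ the ball $B(x,r)$ is regular for $x$ outside a compact set.

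A \emph{radius function} is a continuous function $R$ on $M_0$ with $0<R<\inj$ that equals a constant $R_\infty\ge4/\epsilon$ outside a compact set. It defines a localizing family over $Z=TM_0$, with $W=\pi^*T_\CC M_0$:
\begin{equation}\label{eq.def.a}
 a_{x,\xi}(y)=-\frac{\log_x(y)}{R(x)}+i\xi,\qquad y\in B(x,R(x)).
\end{equation}
We set $\rho=0$ for $y$ outside this ball. If $|\xi|\ge1$, then $O_{x,\xi}$ is empty. If $x$ is far out, then $B(x,R_\infty)$ is regular and misses $K$, and $a_{x,\xi}$ is locally $\epsilon/2$-Lipschitz. So the family is tame outside a compact set.

\begin{defn}
The \emph{symbol class} of $F$ is $\sigma(F):=\Ind(a)\in K^0(TM_0)$, with $a$ as in \eqref{eq.def.a}. If $T=F^+$, we also write $\sigma(T)$.
\end{defn}

Linear interpolation between two radius functions is an elliptic homotopy, so $\sigma(F)$ does not depend on $R$.

\subsection{The index theorem}
We recall the topological index with parameters \cite{AS}. An embedding $j:M_0\to\RR^k$ induces $j_!:K^0(TM_0\times U)\to K^0(\CC^k\times U)$. Composing with Bott periodicity gives
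\begin{equation*}
 \ind_t:K^0(TM_0\times U)\to K^0(U).
\end{equation*}
This map commutes with open inclusions in $U$ and with multiplication by classes from $U$. When $U$ is a point,
\begin{equation}\label{eq.AS}
 \ind_t(\sigma)=(-1)^n\ch(\sigma)\,\pi^*\Td(T_\CC M_0)\,[TM_0].
\end{equation}

Let $b:U\to M_0$ be continuous, and consider
\begin{equation}\label{eq.def.w}
 w(x,\xi,v)=-\frac{\log_x(b(v))}{R(x)}+i\xi
\end{equation}
on the open set $Z'\subset TM_0\times U$ where $d(x,b(v))<R(x)$ and $|w|<1$. Let $p:Z'\to U$ be the projection. Parallel transport from $x$ to $b(v)$ carries $-\log_x(b(v))$ to $\log_{b(v)}(x)$. Hence $[w]$ is the Thom class of the family of inclusions $\{b(v)\}\subset M_0$. By transitivity of Thom classes, $j_![w]$ is the Thom class of the graph of $j\circ b$ in $\CC^k\times U$. That graph can be deformed linearly to $\{0\}\times U$. Therefore
\begin{equation}\label{eq.point}
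 \ind_t(p^*\kappa\cdot[w])=\kappa\qquad\text{for all }\kappa\in K^0(U).
\end{equation}

\begin{thm}\label{thm.main}
Let $M_0$ be asymptotically Hadamard and embeddable. Then every admissible operator $F$ satisfies
\begin{equation*}
 \ind(F)=(-1)^n\ch(\sigma(F))\,\pi^*\Td(T_\CC M_0)\,[TM_0].
\end{equation*}
For a given $F$, it suffices that $M_0$ be $\epsilon$-embeddable for one tolerance $\epsilon$ of $F$.
\end{thm}

\begin{proof}
\emph{Step 1: choice of scales.} Let $R_0$ be as in Definition \ref{def.emb}. Choose a radius function with $R\le R_\infty$ and $R_\infty\ge20R_0$, such that $B(x,4R(x))$ is regular for every $x$. Let $K_1\supset K$ be a compact set containing all points within distance $4R_\infty$ of $\{R\ne R_\infty\}$. Apply Theorem \ref{thm.local} with this $K_1$ and $\eta=(\min R)/20$. For $v\in U$, put $\Delta_v=\diam Y_v$. Then
\begin{equation}\label{eq.small}
 \Delta_v\le R(x)/10\qquad\text{whenever }\dist(x,Y_v)\le4R_\infty .
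\end{equation}
Indeed, either $R(x)=R_\infty\ge20R_0$, or $Y_v$ meets $K_1$ and $\Delta_v\le2\eta$.

\emph{Step 2: barycenters.} Choose points $y_j\in K_2$ and a locally finite partition of unity $(\phi_j)$ on $U$, with $\phi_j$ supported in $\{v:|v-u(y_j)|<2\}$. If $\phi_j(v)\ne0$, then $y_j\in Y_v$. Consider
\begin{equation*}
 e_v(q)=\sum_j\phi_j(v)\,d(q,y_j)^2,\qquad q\in M_0 .
\end{equation*}
For $y\in Y_v$ we have $e_v(y)\le\Delta_v^2$, while $e_v(q)>\Delta_v^2$ if $d(q,y)>2\Delta_v$. So $e_v$ has minimizers, and each is within $2\Delta_v$ of every point of $Y_v$.

A shortest geodesic between two minimizers stays within $4\Delta_v$ of each $y_j$ that occurs in the sum. By \eqref{eq.small} it lies in the regular balls $B(y_j,R(y_j))$, so $e_v$ is strictly convex along it. The minimizer $b(v)$ is thus unique, and hence continuous in $v$. We have
\begin{equation}\label{eq.bary}
 d(y,b(v))\le2\Delta_v\qquad\text{for all }y\in Y_v .
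\end{equation}

\emph{Step 3: the first deformation.} Let $a$ be the family \eqref{eq.def.a}. Over $TM_0\times\CC^N$ consider the families
\begin{equation*}
 a\#(v-tu),\qquad 0\le t\le1 .
\end{equation*}
If $B(x,R(x))$ misses $K_2$, then $R(x)=R_\infty$ and these families are tame at $(x,\xi,v)$. The remaining points $x$ lie in a compact set, and $u$ is bounded on the union of their balls. For them, $O$ is empty when $|\xi|$ or $|v|$ is large. We thus have an elliptic homotopy. Lemma \ref{lem.prod}, applied at $t=0$, gives
\begin{equation}\label{eq.first}
 \Ind\bigl(a\#(v-u)\bigr)=\sigma(F)\times\beta .
\end{equation}

If $v\notin U_0$, then the set $O$ of the family $a\#(v-u)$ misses $K_2$. If it is non-empty, then $R(x)=R_\infty$ by the choice of $K_1$. So this family is tame outside a compact subset of $TM_0\times U$, and we may restrict it to $TM_0\times U$.

\emph{Step 4: the second deformation.} Let $v\in U$, and suppose that
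\begin{equation}\label{eq.domain}
 |u(y)-v|<2,\qquad d(x,y)<3R(x).
\end{equation}
By \eqref{eq.small} and \eqref{eq.bary}, $d(y,b(v))\le R(x)/5$. A shortest geodesic from $y$ to $b(v)$ therefore lies in the regular ball $B(x,4R(x))$, and
\begin{equation*}
 |\log_x(y)-\log_x(b(v))|\le2R(x)/5 .
\end{equation*}
For $0\le s\le1$ define, on the open set \eqref{eq.domain},
\begin{equation*}
 a^s_{x,\xi,v}(y)=-\frac{(1-s)\log_x(y)+s\log_x(b(v))}{R(x)}+i\xi .
\end{equation*}
If $d(x,y)\ge2R(x)$, then $|a^s|>1$. So the function $\rho$ of the join $a^s\#(v-u)$ is supported where $|u(y)-v|\le1$ and $d(x,y)\le2R(x)$, and it extends continuously by zero. We obtain a localizing family over $TM_0\times U\times[0,1]$.

This family is elliptic. If $v\notin U_0$ and $O$ is non-empty, then $O$ misses $K_2$ and $R(x)=R_\infty$ as before. Both $a^s$ and $v-u$ are then locally $\epsilon/2$-Lipschitz, so the family is tame. If $v\in U_0$, then $O$ lies within distance $2R_0$ of $K_2$, so it is empty for $(x,\xi)$ outside a compact set.

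For $s=0$ we recover $a\#(v-u)$. For $s=1$, the map $a^1$ is the section $w$ of \eqref{eq.def.w}, and $O$ is empty outside $Z'$. On $Z'$ we have $\dist(x,Y_v)\le R_\infty+4R_0$. Hence \eqref{eq.small} and \eqref{eq.bary} show that the second condition in \eqref{eq.domain} follows there from the first. The family at $s=1$ is thus exactly $w\#p^*(v-u)$ over $Z'$. By Lemma \ref{lem.prod}, the class \eqref{eq.first} is the image in $K^0(TM_0\times\CC^N)$ of
\begin{equation*}
 p^*\Ind\bigl((v-u)|_U\bigr)\cdot[w].
\end{equation*}

\emph{Step 5: conclusion.} Apply $\ind_t$ to these two descriptions of the same class. The first gives $\ind_t(\sigma(F))\,\beta$. By \eqref{eq.point} and Theorem \ref{thm.local}(iii), the second gives $\ind(F)\,\beta$. The theorem now follows from \eqref{eq.AS}.
\end{proof}

A large gap in the essential spectrum can take the place of embeddability.

\begin{cor}\label{cor.gap}
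There is a constant $C_n$ with the following property. Let $M_0$ be asymptotically Hadamard, of bounded geometry, with $\vol B(x,r)\le Ce^{hr}$ for all $x$ and $r$. Suppose that the essential spectrum of $D+V$ misses $(-g,g)$, where $g>C_nh$. Then the formula of Theorem \ref{thm.main} holds for $F=\chi((D+V)/g)$, where $\chi$ is a normalizing function fixed once and for all.
\end{cor}

\begin{proof}
We may take $c=\chi(1)/2$. By \eqref{eq.comm}, $F$ has a tolerance $\epsilon=16g/C_n$ with $C_n$ depending only on $n$. Put $s=\epsilon/16>h$ and $\psi_y=e^{-s\,d(y,\cdot)}\in L^2(M_0)$. The map $y\mapsto\psi_y/\|\psi_y\|$ is $s$-Lipschitz. The norms $\|\psi_y\|$ are bounded below, and $\langle\psi_y,\psi_{y'}\rangle\to0$ uniformly as $d(y,y')\to\infty$. Since $4\sqrt2>5$, the map $u_\infty(y)=4\psi_y/\|\psi_y\|$ shows that $M_0$ is $\epsilon$-embeddable.
\end{proof}

The next result complements the Fredholm criterion of \cite{Hagger}.

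\begin{cor}\label{cor.toeplitz}
Let $\Omega$ be a bounded symmetric domain with its Bergman metric, let $\Pi$ be the Bergman projection, and let $f\in L^\infty(\Omega;M_k(\CC))$. If the Toeplitz operator $T_f=\Pi f\Pi$ is Fredholm on the Bergman space, then
\begin{equation*}
 \ind(T_f)=\ch\bigl(\sigma(1-\Pi+T_f)\bigr)[T\Omega].
\end{equation*}
\end{cor}

\begin{proof}
The domain is a Cartan--Hadamard manifold. It has property A, because a solvable group acts on it isometrically and simply transitively. Identify $L^2(\Omega)$ with the $L^2$-forms of type $(\dim_\CC\Omega,0)$. Then $\Pi$ is the projection on the kernel of the Laplacian, and $0$ is isolated in the spectrum \cite{Gromov}. So $\Pi$ is a norm limit of locally compact operators of finite propagation. Lemma \ref{lem.adm}(a) and Theorem \ref{thm.main} apply, and the Todd class is $1$.
\end{proof}

\section{Lie manifolds and perturbed Dirac operators}\label{sec3}

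We now express the symbol class on a Lie manifold through the indicial operators. We then study twists by flat bundles, and use them to show that embeddability cannot be omitted.

\subsection{The index formula on Lie manifolds}
Let $(M,\maV)$ be a Lie manifold. Thus $M$ is a compact manifold with corners with interior $M_0$, and $\maV=\Gamma(A)$ is a Lie algebra of vector fields tangent to the faces, with $A|_{M_0}=TM_0$. We assume that $A$ is integrated by a Hausdorff Lie groupoid $\maG$ with connected source fibers $\maG_x$, whose restriction to $M_0$ is the pair groupoid.

A metric on $A$ induces complete metrics of bounded curvature on $M_0$ and on all $\maG_x$. For $x\in M_0$, the range map identifies $\maG_x$ with $M_0$. For $x\in\pa M$, we call $\maG_x$ a \emph{model space}. An operator $T$ in the norm closure $\overline{\Psi^0_\maV}$ comes from a continuous family of operators $T_x$ on the spaces $L^2(\maG_x)$, $x\in M$. Those with $x\in\pa M$ are its \emph{indicial operators}. See \cite{ALN} and \cite[Section 2]{CN}.

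Operators in $\Psi^0_\maV$ are pseudolocal and have finite propagation. By Lemma \ref{lem.adm}(a), every Fredholm $T\in\overline{\Psi^0_\maV}$ is therefore $F^+$ for an admissible $F$. If $P\in\Psi^m_\maV$ is elliptic with $m>0$, then $T=P(1+P^*P)^{-1/2}$ lies in $\overline{\Psi^0_\maV}$ \cite[Lemma 2.5]{CN}. If $P$ is Fredholm, then so is $T$, with the same index, and we write $\sigma(P)=\sigma(T)$.

\begin{prop}\label{prop.lie}
Suppose that every model space is simply connected and non-positively curved. Then $M_0$ is asymptotically Hadamard. If $T\in\overline{\Psi^0_\maV}$ is Fredholm, the family defining $\sigma(T)$ extends continuously to all of $A$. For $x\in\pa M$, its value at $(x,\xi)$ is the invertible operator
\begin{equation*}
 \cl(a_{x,\xi})+\rho_{x,\xi}\,F_x\,\rho_{x,\xi},
\end{equation*}
where $a_{x,\xi}$ is given by \eqref{eq.def.a} on the ball of radius $R_\infty$ about the unit in $\maG_x$. The class $\sigma(T)$ depends only on the principal symbol and the indicial operators of $T$.
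\end{prop}

\begin{proof}
The sectional curvature is a continuous function on the bundle of $2$-planes of $A$, and it is non-positive over $\pa M$. The fiberwise exponential map $A\to\maG$ is smooth. Over $\pa M$ it embeds the bundle of closed balls of any given radius. Since $\maG$ is Hausdorff, it does so over a neighborhood of $\pa M$ as well. This proves the first assertion.

It also shows that $\rho$ and $\rho a$ extend continuously, with compact support, to the triples $(x,\xi,y)$ with $\xi\in A_x$ and $y\in\maG_x$. We thus obtain an extension of $\maE$ to a Hilbert $C_0(A)$-module and an extension of $L$. For a section $s$ of this module, $\|L_zs_z\|$ and $\|s_z\|$ are continuous in $z$. The bound $L_z^2\ge c^2/64$ therefore passes from the interior to the boundary.

If $T$ and $T'$ have the same principal symbol, then $T-T'$ is a norm limit of operators with kernels in $C_c(\maG)$. So $\rho(F-F')\rho$ is a compact operator of the module, and its norm in the fibers is a continuous function on $A$. If the indicial operators agree as well, this function vanishes over $\pa M$. The two families over $TM_0$ then differ by a compact operator and have the same index.
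\end{proof}

\begin{thm}\label{thm.lie}
Let $(M,\maV)$ be a Lie manifold whose groupoid $\maG$ is Hausdorff and topologically amenable. Suppose that, for some metric on $A$, every model space is simply connected and non-positively curved. Then every Fredholm elliptic operator $P\in\Psi^m_\maV(M_0;E^+,E^-)$, $m\ge0$, satisfies
\begin{equation*}
 \ind(P)=(-1)^n\ch(\sigma(P))\,\pi^*\Td(T_\CC M)\,[TM_0].
\end{equation*}
\end{thm}

\begin{proof}
Amenability provides approximately invariant unit vectors in the spaces $L^2(\maG_x)$, each family being supported in a compact subset of $\maG$ \cite{ADR}. A subset of $M_0\times M_0$ is relatively compact in $\maG$ exactly when the distance function is bounded on it. Restricted to the interior, these vectors therefore show that $M_0$ has property A. So $M_0$ is embeddable, and we apply Proposition \ref{prop.lie} and Theorem \ref{thm.main}.
\end{proof}

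For the scattering, zero and $\Theta$-structures, the model spaces are Euclidean, real hyperbolic and complex hyperbolic space, respectively. In each case the boundary groupoid is a bundle of solvable groups, so $\maG$ is amenable. For the $N$-body compactifications of $\RR^n$, the groupoid is $M\rtimes\RR^n$ and the model spaces are Euclidean, although the indicial operators have variable coefficients. The theorem applies to all these structures.

\begin{cor}
In Theorem \ref{thm.lie}, suppose also that $M$ is even-dimensional and spin$^c$, with Dirac operator $D$. Then there is a smooth potential $V_P$ on an auxiliary graded bundle over $M$, invertible on $\pa M$, such that
\begin{equation*}
 \sigma(P)=[\sigma_1(D^+)]\cdot\pi^*[V_P].
\end{equation*}
Its class in $K^0(M,\pa M)$ is unique. If $f$ is the product of the boundary defining functions, then
\begin{equation*}
 \ind(P)=\ind\bigl(D\widehat\otimes1+1\widehat\otimes f^{-1}V_P\bigr)^+ .
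\end{equation*}
\end{cor}

\begin{proof}
The existence and uniqueness of $[V_P]$ follow from the Thom isomorphism. By \cite[Theorem 3.13]{CN}, the index on the right is
\begin{equation*}
 \ch[\sigma_1(D^+)]\,\ch\pi^*[V_P]\,\pi^*\Td(T_\CC M)\,[TM_0].
\end{equation*}
This equals $\ind(P)$ by Theorem \ref{thm.lie}.
\end{proof}

\subsection{Twisting by flat bundles}
No curvature hypothesis is needed for the next theorem. Call a flat Hermitian bundle $\alpha$ on $M_0$ \emph{locally trivial at infinity} if, for each $r$, its holonomy on $B(x,r)$ is trivial for all $x$ outside a compact set. On an asymptotically Hadamard manifold, every flat Hermitian bundle has this property.

\begin{thm}\label{thm.flat}
Let $M_0$ be embeddable and let $\alpha$ be locally trivial at infinity. If $D+V$ and its twist $(D+V)_\alpha$ are both Fredholm, then
\begin{equation*}
 \ind\,(D+V)_\alpha^+=\rank(\alpha)\,\ind\,(D+V)^+ .
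\end{equation*}
\end{thm}

\begin{proof}
Choose $r>0$ such that $\alpha$ has trivial holonomy on every ball of radius $3r$. Choose $\chi$ with $\widehat{\chi'}$ supported in $[-r,r]$. Let $F=\chi(D+V)$ and $F_\alpha=\chi((D+V)_\alpha)$, and take $c$, $K$ and $\epsilon$ valid for both. Apply Theorem \ref{thm.local} with $\eta=r/4$ and with $K_1$ so large that $\alpha$ has trivial holonomy on $B(y,4R_0+2r)$ for $y\notin K_1$. Then, for $v\in U$ and $y\in Y_v$, the holonomy is trivial on $B(y,2\diam Y_v+2r)$.

Parallel transport along shortest geodesics therefore identifies all the fibers of $\alpha$ over $Y_v$ with a single space $\alpha_v$. These spaces form a flat Hermitian bundle $\alpha_U$ on $U$. Indeed, a point $y$ trivializes it on $\{v:|v-u(y)|<2\}$, and the transition maps are constant.

By finite propagation speed, this identification carries the compression of $F_\alpha$ to $Y_v$ into the compression of $F\otimes1$. The index of the family $(v-u)|_U$ for $F_\alpha$ is thus $\alpha_U$ times its index for $F$. Since $\ch(\alpha_U)=\rank(\alpha)$, the result follows from Theorem \ref{thm.local}(iii) by taking Chern characters.
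\end{proof}

If $M_0$ is asymptotically Hadamard, we may instead choose $r$ and the radius function so that $R+r<\inj$. Radial parallel transport in the balls $B(x,R(x)+r)$ then gives
\begin{equation}\label{eq.twist}
 \sigma(F_\alpha)=\sigma(F)\cdot\pi^*\alpha .
\end{equation}
This identity does not require $M_0$ to be embeddable.

\subsection{An example with non-local index}

\begin{thm}\label{thm.example}
There are a Lie manifold $(M,\maV)$ with asymptotically Hadamard interior, a perturbed Dirac operator $D+V$ with $V$ smooth on $M$, and a non-zero flat Hermitian bundle $\alpha$, such that $D+V$ is Fredholm,
\begin{equation*}
 \ind\,(D+V)^+=-1,
\end{equation*}
and $(D+V)_\alpha$ is invertible. The formula of Theorem \ref{thm.main} fails for at least one of these two operators.
\end{thm}

\begin{proof}
The last assertion follows from the others and \eqref{eq.twist}.

\emph{The manifold.} Consider the quadratic form $x_1^2+x_2^2+x_3^2-\sqrt2\,(x_4^2+x_5^2)$. Its special orthogonal group over $\ZZ[\sqrt2]$ has a torsion-free subgroup $\Gamma$ of finite index that is a cocompact lattice in $SO(3,2)^0$. This group has property (T), and Galois conjugation embeds it densely in $Y=SO(5)$; see \cite{Sullivan}. Give $Y$ a bi-invariant metric and let $\Gamma$ act on it by left translations. Let $X$ be the symmetric space of $SO(3,2)^0$, and put
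\begin{equation*}
 N=(X\times Y)/\Gamma,\qquad M_0=\RR\times N,\qquad
 g=dt^2+g_X+\ell(t)^2g_Y,
\end{equation*}
where $\ell(t)=(1+t^2)^{1/2}$. Let $M=[-\infty,\infty]\times N$, with boundary defining function $1/\ell$. Let $\maV$ be generated by $\pa_t$, the vector fields along $X$, and $1/\ell$ times the vector fields along $Y$. This is a Lie structure of foliated boundary type \cite{Rochon}, and $g$ is compatible with it.

The manifold $M_0$ is covered by the product of $X$ with the asymptotically conical manifold $(\RR\times Y,\,dt^2+\ell^2g_Y)$. So the positive part of the curvature tends to zero at infinity. For each $r$, the elements $\gamma\ne1$ that move some point of $X$ by at most $r$ fall into finitely many conjugacy classes. They move all points of $Y$ by at least a fixed positive amount, and hence move points of the cover by at least a constant times $|t|$. Thus $\inj\to\infty$, and $M_0$ is asymptotically Hadamard.

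Let $\alpha$ be a non-trivial irreducible unitary representation of a finite quotient of $\Gamma$. We use the same letter for the associated flat bundle. The kernel of $\alpha$ is dense in $Y$, since $Y$ is connected. So neither $L^2(Y)\ominus\CC$ nor $L^2(Y)\otimes\alpha$ has a non-zero invariant vector. Let $\Delta_X$ be the Laplacian along $X$. By property (T), there is $\lambda\in(0,1)$ such that $\Delta_X\ge\lambda$ both on $L^2(N)\ominus\CC$ and on $L^2(N;\alpha)$.

\emph{A second order operator.} Let $\maD=d+d^*$ act on all complex forms on $M_0$. Let $H^1$ be its domain and $H^{-1}$ the dual of $H^1$. The operator $\maD_1=e^t\maD e^{-t}$ differs from $\maD$ by a skew-adjoint endomorphism of square $-1$, and $\maD_1^2$ preserves degrees. Choose a smooth function $k(t)$ with $|k|\le\lambda/2$, equal to $\lambda/2$ for $t\ll0$ and to $-\lambda/2$ for $t\gg0$. Define an endomorphism $h$ by
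\begin{equation*}
 h=1+k-(\ell^5)''/\ell^5\ \text{ on functions},\qquad
 h=2\ \text{ on forms of positive degree}.
\end{equation*}
It is smooth on $M$. Let $P=\maD_1^2+h:H^1\to H^{-1}$.

On forms of positive degree, $\operatorname{Re}\langle P\omega,\omega\rangle=\|\maD\omega\|^2+\|\omega\|^2$, so $P$ is invertible there. Since $\dim Y=10$, multiplication by $\ell^5$ identifies $L^2(M_0)$ with $L^2(\RR)\otimes L^2(N)$. On functions, $P$ becomes
\begin{equation*}
 -\pa_t^2+2\pa_t+k(t)+\Delta_X+\ell^{-2}\Delta_Y .
\end{equation*}
This operator is coercive on $L^2(\RR)\otimes(L^2(N)\ominus\CC)$, because $|k|\le\lambda/2$. For the same reasons the twist $P_\alpha$ is coercive, and hence invertible, in all degrees.

There remains the operator $-\pa_t^2+2\pa_t+k$ on functions of $t$ alone. Its characteristic roots near the two ends are $1\pm\sqrt{1+k}$. At $+\infty$ both are positive, and at $-\infty$ they have opposite signs. So it is Fredholm, its kernel is zero, and its cokernel has dimension one. Hence $\ind(P)=-1$.

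\emph{The Dirac operator.} Define $Q:H^1\oplus H^1\to L^2\oplus L^2$ by
\begin{equation*}
 Q(\omega,\omega')=(\maD_1\omega-\omega',\ h\omega+\maD_1\omega').
\end{equation*}
The equation $Q(\omega,\omega')=(\phi,\phi')$ is equivalent to
\begin{equation*}
 P\omega=\maD_1\phi+\phi',\qquad \omega'=\maD_1\omega-\phi .
\end{equation*}
Indeed, these two equations give $\maD_1\omega'=\phi'-h\omega\in L^2$, so that $\omega'\in H^1$. The map $(\phi,\phi')\mapsto\maD_1\phi+\phi'$ is onto $H^{-1}$. Therefore $Q$ is Fredholm, with kernel and cokernel isomorphic to those of $P$. Likewise, $Q_\alpha$ is invertible. Finally,
\begin{equation*}
 D+V=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix}
\end{equation*}
is a generalized Dirac operator plus a potential that is smooth on $M$, and it has the stated properties.
\end{proof}

\end{document}
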